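\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\Sk}{{\rm Sk}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\wh}{\widehat}

\title{Fluxes and S-duality in Complex Chern-Simons Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the S-duality between $SL(2)$ and $PGL(2)$ Chern-Simons theories on a closed 3-manifold $M$, where it predicts that two skein modules have the same dimension. We factor its action on electric and magnetic fluxes into two kinds of moves. For every $M$, we prove that one is an exact symmetry and that the other holds to all orders in perturbation theory. The duality follows whenever the skein modules with flux are finitely generated. With a fixed point formula for difference operators, we also prove it for every Dehn surgery on every two-bridge knot. The corresponding duality for flat connections turns out to be false. We exhibit a hyperbolic 3-manifold with eight irreducible flat $SL(2,\C)$ connections and seven irreducible flat $PGL(2,\C)$ connections, all nondegenerate. It is a counterexample to the Langlands duality conjecture for cohomological Donaldson-Thomas invariants of 3-manifolds.
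\end{abstract}

\section{Introduction}

In recent years, the S-duality of analytically continued Chern-Simons theory has been turned into precise mathematical conjectures. Dimofte and Gukov \cite{DG} proposed that the theory has a symmetry $\hbar\to-4\pi^2/\hbar$ that replaces the gauge group $G$ by its Langlands dual ${}^LG$. They checked the inversion of $\hbar$ on wavefunctions of mapping cylinders, which do not distinguish $G$ from ${}^LG$, and followed the change of group on $A$-polynomials of knots.

On a closed oriented 3-manifold $M$, the change of group can be tested by counting states. There are two ways to count.

\begin{itemize}
\item {\bf Exact duality.} Wilson lines in $M$ span the skein module $\Sk_G(M)$, which is finite-dimensional at generic $\hbar$ \cite{GJS}. Ben-Zvi, Gunningham, Jordan and Safronov conjectured \cite{Jordan} that its dimension is the same for $G$ and ${}^LG$. In rank one,
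\be \dim\Sk_{SL(2)}(M)=\dim\Sk_{PGL(2)}(M)\,. \label{duality}\ee

\item {\bf Perturbative duality.} Expanding around flat connections leads instead to the critical cohomology $H^*_{\rm crit}({\rm Loc}_G(M))$ of their moduli stack, also called its cohomological Donaldson-Thomas invariant. Safronov conjectured that this too is the same for $G$ and ${}^LG$; see \cite[Conjecture 1.8]{HK} and \cite{BDIKP,Davison}.
\end{itemize}

Both statements have been checked in special cases, such as the three-torus, by computing the two sides separately \cite{Jordan,Kaubrys}. Pei has argued that skein dimensions can differ for groups not of type $A$ \cite{Pei}. In rank one the duality has content only if $H_1(M;\Z_2)\neq0$. To our knowledge it has not been decided for any hyperbolic manifold of this kind.

Our results are best stated in terms of fluxes. The skein module has sectors $\Sk^{a,b}(M)$, labeled by an electric flux $a$ and a magnetic flux $b$ in $H_1(M;\Z_2)$. Writing $D(a,b)$ for their dimensions, one has
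\be \dim\Sk_{SL(2)}(M)=\sum_aD(a,0)\,,\qquad \dim\Sk_{PGL(2)}(M)=\sum_bD(0,b)\,. \label{sums}\ee
Let $\omega\in H_1(M;\Z_2)$ be the class with $c(\omega)=\langle c^3,[M]\rangle$ for all $c\in H^1(M;\Z_2)$, and consider the three moves
\be
\begin{array}{ll}
T:&(a,b)\mapsto(a,\;a+b+\omega)\,,\\
W:&(a,b)\mapsto(a+b+\omega,\;b)\,,\\
S=TWT:&(a,b)\mapsto(b,a)\,.
\end{array}\label{moves}
\ee
Invariance of $D$ under $S$ implies \eqref{duality}. We call a magnetic sector \emph{perturbative} if it is unchanged by completion in powers of $\hbar$ (Section \ref{sec:skein}). This is the case, for example, if it is finitely generated over Laurent polynomials in the skein parameter. We prove the following.

\begin{itemize}
\item[(I)] For every $M$, the dimensions $D(a,b)$ are invariant under $T$.

\item[(II)] For every $M$, the completed skein modules are invariant under $W$. If the sectors $b\neq\omega$ are perturbative, then $D(a,b)=D(b,a)$ and \eqref{duality} holds.

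\item[(III)] If $M$ is obtained by Dehn surgery on a two-bridge knot, with any slope, then $D(a,b)=D(b,a)$ and \eqref{duality} holds.

\item[(IV)] Perturbative duality is false. For the hyperbolic manifold obtained by $10$-surgery on the knot $5_2$, the degree zero critical cohomology has dimension $8$ for $SL(2)$ and $7$ for $PGL(2)$.
\end{itemize}

The manifold in (IV) is covered by (III). Thus S-duality holds for it, but only after one includes a state that is not attached to any flat connection. We do not prove \eqref{duality} for arbitrary $M$. What remains to be shown is the invariance of such nonperturbative states under $W$.

The closest earlier work is that of Detcherry \cite{Det}, building on \cite{Sikora,Marche}. He identified the untwisted skein module at a fourth root of unity with pieces of twisted character rings, and found the shift by $\omega$. Our proof of (I) uses his normalization of links; we observe that it works at generic $\hbar$ and in all flux sectors. The move $W$ is the Witten effect, familiar from the counting of gauge theory vacua \cite{Witten,EKSW}. Completed skein modules were identified with a version of critical cohomology by Gunningham and Safronov \cite{GS}, who also note that the exact skein module can exceed the classical count. For surgeries on two-bridge knots, the $SL(2)$ side of \eqref{duality} is known for all but finitely many slopes \cite{DKS,Kitaeff,Det2}. Our argument computes neither side, and so needs no restriction on the slope.

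We begin in Section \ref{sec:class} with flat connections in the presence of flux. In Section \ref{sec:quant} we quantize and prove (I) and (II). Section \ref{sec:fill} describes Dehn filling by a difference operator and proves (III). In Section \ref{sec:flat} we return to flat connections and prove (IV). Two skein-theoretic facts, including \eqref{sums}, are established in the appendices.

\section{Classical theory}\label{sec:class}

Throughout, $M$ is closed, connected and oriented. We abbreviate $H_1=H_1(M;\Z_2)$ and $H^1=H^1(M;\Z_2)$, and identify $H_1$ with $H^2(M;\Z_2)$. The map $c\mapsto c^3$ is linear on $H^1$, because $cc'(c+c')=Sq^1(cc')$ vanishes on an oriented 3-manifold. Hence $\omega$ is well defined.

\subsection{Fluxes and the Witten effect}\label{sec:witten}

Represent $b\in H_1$ by an embedded mod 2 cycle $B$. Let $X^b$ be the variety of characters of representations $\rho:\pi_1(M\setminus B)\to SL(2,\C)$ with holonomy $-1$ around $B$. A class $c\in H^1$ acts on $X^b$ by $\rho\mapsto(-1)^c\rho$. The quotient $X^b/H^1$ is the moduli space of flat $PGL(2,\C)$ connections with $w_2=b$. We claim that
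\be c\ \text{maps some connected component of $X^b$ to itself}\quad\Longrightarrow\quad c(b+\omega)=0\,. \label{stab}\ee

The proof is the usual argument with fractional instanton number, {\it cf.}~\cite{Witten}. Since $SL(2,\C)$ is connected, the representations lying over a component form a connected algebraic set. So there is a path $\rho_s$ from some $\rho$ to $(-1)^c\rho$. Its image in $PGL(2,\C)=SO(3,\C)$ is a loop, and defines a bundle $P$ on $M\times S^1$ with a connection that is flat on each copy of $M$. Every term of the curvature contains $ds$, so $p_1(P)=0$.

If $\xi$ generates $H^1(S^1;\Z_2)$, then $w_2(P)=b+c\,\xi$. Modulo 4, $p_1$ is the Pontryagin square $\mathfrak P(w_2)$ \cite{DW}, and so
\be 0\equiv\mathfrak P(b)+\mathfrak P(c\,\xi)+2\,c(b)\pmod 4\,.\ee
The first term vanishes, since it is pulled back from $M$. The class $c\,\xi$ is dual to $F\times\{{\rm pt}\}$, where the surface $F\subset M$ is dual to $c$. Its Pontryagin square is the normal Euler number plus $2\chi(F)$ \cite{Yamada}. The Euler number is zero, since $F$ can be pushed off along $S^1$, and $\chi(F)\equiv c^3\pmod 2$. This proves \eqref{stab}.

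By \eqref{stab}, the character $c\mapsto(-1)^{c(b+\omega)}$ is trivial on the stabilizer of every component. We can therefore give each component $Z$ of $X^b$ a sign $\varepsilon(Z)=\pm1$ such that
\be \varepsilon(cZ)=(-1)^{c(b+\omega)}\,\varepsilon(Z)\,. \label{eps}\ee

\subsection{Surgeries on two-bridge knots}\label{sec:twobridge}

Let $E$ be the exterior of a knot in $S^3$, with meridian $\mu$ and longitude $\lambda$. Let $M$ be its filling along the primitive class $\gamma=p\mu+r\lambda$. If $p$ is odd there are no fluxes, so assume that $p$ is even. Then $H_1=\Z_2$ is generated by the core of the filling, and
\be \omega=p/2\pmod 2\,. \label{omegap}\ee
Indeed, for $p\neq0$ the integral Bockstein of the nonzero class $c$ is dual to $p/2\in H_1(M;\Z)=\Z/p$, and $c^3$ is the value of $c$ on this element. For $p=0$ the class $c$ is integral, and $c^2=0$.

The group of a two-bridge knot is generated by two meridians. If $\tr\rho(\mu)=0$, their images $U,V$ satisfy $U^2=V^2=-1$. The image of $\rho$ is then metabelian, since $UV$ and $-1$ generate an abelian subgroup of index at most two. The longitude lies in the second commutator subgroup, so $\rho(\lambda)=1$. Thus
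\be \tr\rho(\mu)=0\quad\Longrightarrow\quad\rho(\gamma)=(-1)^{p/2}\,. \label{traceless}\ee

\section{S-duality actions}\label{sec:quant}

\subsection{Wilson lines and flux sectors}\label{sec:skein}

Set $t=-e^{\hbar/4}$, $h=t+1$ and $k=\C(t)$. Let $\CS^b$ be the $\C[t^{\pm1}]$-module spanned by framed links in $M\setminus B$, modulo the Kauffman relations
\be L_\times=t\,L_0+t^{-1}L_\infty\,,\qquad L\sqcup\bigcirc=\delta\,L\,,\qquad\delta=-t^2-t^{-2}\,, \label{kauffman}\ee
and the rule that moving a strand through $B$ costs a factor $-1$ ({\it cf.}~\cite{Jordan}). If $B+B'=\partial F$, the map $L\mapsto(-1)^{L\cdot F}L$ identifies the modules defined by $B$ and $B'$.

The mod 2 homology class of a link gives a grading $\CS^b=\bigoplus_a\CS^{a,b}$. Equivalently, $c\in H^1$ acts on $\CS^{a,b}$ as $(-1)^{c(a)}$. The exact and completed spaces of states are
\be \Sk^{a,b}=\CS^{a,b}\otimes k\,,\qquad \wh\Sk{}^{a,b}=\Big(\varprojlim_n\,\CS^{a,b}/h^n\Big)[h^{-1}]\,,\ee
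and $D(a,b)=\dim_k\Sk^{a,b}$. The first formula in \eqref{sums} is the definition of $\Sk_{SL(2)}$. The second is proved in Appendix \ref{app:gauge}.

We say that the sector $b$ is \emph{perturbative} if $\Sk^{a,b}\otimes_k\C((h))\to\wh\Sk{}^{a,b}$ is an isomorphism for all $a$. This holds whenever $\CS^b$ is finitely generated.

We use two standard facts. Attaching a 2-handle imposes the relations for sliding a strand over it, while attaching a 3-handle changes nothing \cite{Prz}. If $B$ runs along the cocore of the 2-handle, the slide carries a sign. Also, at $h=0$ an untwisted skein module becomes the (possibly nonreduced) ring of $SL(2,\C)$ characters, with a loop $\alpha$ acting as $-\tr\rho(\alpha)$ \cite{Bullock,PS}.

\subsection{$T$-move}\label{sec:T}

We show that the substitution $t\to-it$, or $\hbar\to\hbar-2\pi i$, identifies $\CS^{a,b}$ with $\CS^{a,a+b+\omega}$. The phases below are, up to complex conjugation, the ones used in \cite{Det} to compare $t=i$ with $t=-1$.

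Present $M$ by surgery on a link $K_1\cup\dots\cup K_n\subset S^3$ with even framings \cite{Kaplan}, and let $\Lambda$ be the linking matrix. Modulo 2, we have $H_1={\rm coker}\,\Lambda$ and $H^1=\ker\Lambda$. The function $Q(u)=\frac12u^t\Lambda u$ mod 2 is well defined on $\Z_2^n$, and $Q(c)=c(\omega)$ for $c\in\ker\Lambda$ \cite[Lemma 4.8]{Det}.

Choose vectors $\alpha,\beta,o\in\Z_2^n$ representing $a,b,\omega$, and let $B$ consist of the surgery cores with $\beta_j=1$. Then $\CS^{a,b}$ is spanned by links $L$ in the complement of the $K_j$ whose vector of linking numbers has the form
\be v(L)=\alpha+\Lambda u\pmod 2\,. \label{vL}\ee
The relations are \eqref{kauffman} and $L'=(-1)^{\beta_j}L$, where $L'$ is a slide of $L$ over $K_j$.

Let $\#L$ be the number of components of $L$, and $w(L)$ its total writhe in $S^3$. Modulo 4, $w(L)$ does not depend on orientations. The phase $\psi_0(L)=(-1)^{\#L}\,i^{w(L)}$ obeys
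\be \psi_0(L_0)=i\,\psi_0(L_\times)\,,\qquad\psi_0(L_\infty)=-i\,\psi_0(L_\times)\,,\qquad\psi_0(L\sqcup\bigcirc)=-\psi_0(L)\,. \label{psi0}\ee
To check this, note that an oriented smoothing changes $\#L$ by one and removes the sign of the crossing from $w$. It equals $L_0$ at a positive crossing and $L_\infty$ at a negative one, as \eqref{psi0} requires. At a crossing of two different components, either smoothing can be made the oriented one. At a self-crossing, the two smoothings have the same writhe mod 4 and differ by one component, so their phases are opposite.

A slide over $K_j$ preserves $\#L$, and changes $w$ by $\Lambda_{jj}+2v_j$ mod 4. It therefore multiplies $\psi_0$ by $(-1)^{\Lambda_{jj}/2+v_j}$, which depends on $L$. We remove this dependence by setting
\be \psi(L)=\psi_0(L)\,(-1)^{Q(u)+u\cdot o}\,,\ee
with $u$ as in \eqref{vL}. The choice of $u$ does not matter, because $Q(c)=c\cdot o$ for $c\in\ker\Lambda$. The phase $\psi$ still obeys \eqref{psi0}. A slide increases $u_j$ by one, which changes the new exponent by $\Lambda_{jj}/2+(\Lambda u)_j+o_j$. Altogether,
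\be \psi(L')=(-1)^{\alpha_j+o_j}\,\psi(L)\,. \label{psislide}\ee

Now consider the bijection $f(t)\,L\mapsto f(-it)\,\psi(L)\,L$. By \eqref{psi0}, it sends each Kauffman relation to a unit multiple of itself. By \eqref{psislide}, it sends the slide relations for $\beta$ to those for $\beta+\alpha+o$. Since $t\mapsto-it$ is an automorphism of $k$, we obtain (I):
\be \boxed{\;D(a,b)=D(a,\,a+b+\omega)\quad\text{for every }M\,.\;} \label{Tmove}\ee

\subsection{$W$-move}\label{sec:W}

Next we promote the sign \eqref{eps} to an operator on $\CS^b/h^n$.

Choose a Heegaard surface $C$, so that $M$ is built by attaching 2-handles below and above $C\times I$, and then two 3-handles. Let $B$ run along cocores of upper handles. If $\CB$ is the skein algebra of $C$ reduced modulo $h^n$, then
\be \CS^b/h^n=\CB/(J_1+J_2)\,.\ee
Here $J_1$ and $J_2$ are spanned by the signed slide relations for the lower and upper handles. Each is a one-sided ideal, since it is preserved by stacking links on the opposite side.

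The algebra $\CB/h$ is commutative, so $I_i=J_i+h\CB$ is a two-sided ideal. The points of the ring $\CB/(I_1+I_2)$ are the characters of $\pi_1(C)$ with $\tr\rho(g\alpha)=\pm\tr\rho(g)$ for every $g$ and every attaching curve $\alpha$, the sign being prescribed by $B$. For semisimple $\rho$ this means $\rho(\alpha)=\pm1$. So these are the points of $X^b$.

The ideal $I_i$ maps the module $\CB/J_i$ into $h\cdot(\CB/J_i)$. Hence $I_i^n$ annihilates it, and $I_i^n\subset J_i$. We may therefore replace $\CB$ by
\be \CB'=\CB/(I_1^n+I_2^n)\,.\ee
The image of $I_1+I_2$ in $\CB'$ is nilpotent. So the idempotent of each component $Z$ of $X^b$ lifts to an idempotent $e_Z\in\CB'$.

Every idempotent $e\in\CB'$ is central. Indeed, commutativity modulo $h$ gives $e\CB'(1-e)=h\,e\CB'(1-e)$, which forces this space to vanish, and the same holds for $(1-e)\CB'e$. Thus the lifts $e_Z$ are central, and hence unique. They preserve the images of both $J_1$ and $J_2$, and so act on $\CS^b/h^n$. By uniqueness they are orthogonal, sum to one, are compatible as $n$ varies, and are permuted by $H^1$ in the same way as the components.

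The involution $\hat\varepsilon=\sum_Z\varepsilon(Z)\,e_Z$ therefore acts on the completed module, and by \eqref{eps} it obeys $c\,\hat\varepsilon=(-1)^{c(b+\omega)}\hat\varepsilon\,c$. In other words, it shifts the electric flux by $b+\omega$:
\be \boxed{\;\hat\varepsilon:\ \wh\Sk{}^{a,b}\ \xrightarrow{\ \sim\ }\ \wh\Sk{}^{a+b+\omega,\,b}\quad\text{for every }M\,.\;} \label{Wmove}\ee

\subsection{$S$-move}

For $b=\omega$, the move $W$ is the identity. If all other sectors are perturbative, \eqref{Wmove} shows that $D$ is invariant under $W$. Together with \eqref{Tmove}, this gives
\be D(a,b)\overset{T}{=}D(a,\,a+b+\omega)\overset{W}{=}D(b,\,a+b+\omega)\overset{T}{=}D(b,a)\,, \label{Smove}\ee
and proves (II).

For example, suppose that $H_1(M;\Z)$ is finite of order $2$ mod $4$. Then $H_1=\Z_2$, and $\omega\neq0$ by the argument for \eqref{omegap}. The only sector to be checked is $b=0$. Thus \eqref{duality} holds for every such $M$ whose ordinary Kauffman bracket skein module is finitely generated. Finite generation is known for irreducible non-Haken Seifert manifolds \cite{DKS2}, and is conjectured for all non-Haken manifolds \cite{DKS}.

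\section{Dehn fillings and difference operators}\label{sec:fill}

We now prove (III), with no assumption on nonperturbative states. Let $M$ be a filling of a two-bridge knot exterior $E$, with $p$ even as in Section \ref{sec:twobridge}. By \eqref{Smove} and \eqref{omegap}, it is enough to show that
\be D(0,b)=D(1,b)\qquad\text{for}\quad b=1+p/2\pmod 2\,. \label{goal}\ee
We fix this value of $b$, and set $s=-(-1)^b=(-1)^{p/2}$.

\subsection{The filling equation}

Let $\CA$ be the quantum torus over $k$. It has a basis $e_\alpha$, $\alpha\in H_1(\partial E;\Z)$, with $e_\alpha e_\beta=t^{\alpha\cdot\beta}e_{\alpha+\beta}$, and a Weyl reflection $\theta:e_\alpha\mapsto e_{-\alpha}$. The skein algebra of $\partial E$ is the invariant subalgebra $\CA^\theta$, with a simple curve $\alpha$ corresponding to $e_\alpha+e_{-\alpha}$. This holds already over $\C[t^{\pm1}]$ \cite{FG}. We write
\be m=e_\mu\,,\qquad g=e_\gamma\,,\qquad gm=t^{2\nu}mg\,,\qquad\nu=\gamma\cdot\mu\neq0\,.\ee

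Let $\eta$ be a curve on $\partial E$ that meets $\gamma$ once. The skein module $V$ of the filling torus, with flux $b$ along its core, has a basis given by $\eta$ colored with the representations of dimension $n\geq1$. On this basis $\eta$ acts by fusion, and $\gamma$ has eigenvalues $s(t^{2n}+t^{-2n})$. These two curves generate $\CA^\theta$. Sending the $n$-th basis vector to $e_{n\eta}-e_{-n\eta}$ therefore identifies $V$ with the $\theta$-odd part of the right module $\CA/(g-s)\CA$.

In Appendix \ref{app:cut} we show that $\CS^b\otimes k=V\otimes_{\CA^\theta}\Sk(E)$. To simplify this, introduce
\be N=\CA\otimes_{\CA^\theta}\Sk(E)\,,\qquad N^\theta=\Sk(E)\,,\qquad\Delta=g-s\,,\qquad F=N/\Delta N\,.\ee
Since $\CA$ is simple and $\theta$ is outer, $\CA\rtimes\Z_2$ is simple and Morita equivalent to $\CA^\theta$ \cite{Montgomery}. We may thus take the tensor product over $\CA$ first and impose the reflection afterwards:
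\be \CS^b\otimes k=\{f\in F\;|\;\theta f=-f\}\,.\ee

Let $\Pi$ be the parity operator on $N$ given by the grading in $H_1(E;\Z_2)$. It commutes with $g$ and $\theta$, and anticommutes with $m$ and $e_\eta$. The $n$-th basis vector of $V$ carries electric flux $n-1$, so the nonzero class in $H^1$ acts as $-\Pi$. Therefore
\be D(1,b)-D(0,b)=\tfrac12\big[\tr(\Pi\,|\,F)-\tr(\Pi\theta\,|\,F)\big]\,, \label{twotraces}\ee
provided $F$ is finite-dimensional. We will show that it is, and that both traces vanish.

\subsection{The module near a traceless meridian}\label{sec:lattice}

L\^e proved \cite[Theorem 2]{Le} that the skein module of $E$ is a free module over $\C[t^{\pm1}][x]$, with a finite basis $y^0,\dots,y^{d-1}$. Here $x=m+m^{-1}$ is the meridian, and $y^j$ consists of $j$ parallel loops around two strands of the knot. In particular, $\Pi y^j=y^j$.

Every power of $e_\lambda$ lies in $\CA^\theta+e_\lambda\CA^\theta$. So the elements $y^j$ and $e_\lambda y^j$ generate $N$ over $k[m^{\pm1}]$. The torsion of this module is a finite-dimensional representation of $\CA$, and must vanish. Hence $N$ is free of finite rank over $k[m^{\pm1}]$.

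For every $v\in N$ we have
\be (m-m^{-1})\,v=\big(mv+\theta(mv)\big)-m^{-1}\big(v+\theta v\big)\,, \label{descent}\ee
and both brackets lie in $\Sk(E)$. So the $y^j$ span $N$ once $m-m^{-1}$ is inverted. They are also independent over $k[m^{\pm1}]=k[x]\oplus(m-m^{-1})k[x]$, as one sees by splitting a relation into its $\theta$-even and $\theta$-odd parts.

Let $\CO$ be the ring of rational functions of $(t,m)$ that are regular at the two points $(-1,\pm i)$. Define the lattice
\be \CN=\bigoplus_{j}\CO\,y^j\,.\ee
Then $\CN[h^{-1}]$ is a localization of $N$, and contains $N$. The lattice is preserved by $\Pi$ and $\theta$. It is also preserved by each $e_\alpha$, because for $v=e_\alpha y^j$ the brackets in \eqref{descent} are skeins with coefficients in $\C[t^{\pm1}]$.

Modulo $h$, the operators $g$ and $m$ commute, so $g$ acts on the two fibers
\be \CN_\pm=\CN/(h,\,m\mp i)\,\CN\,.\ee
Each fiber has dimension $d$, and is a copy of the character ring of $E$ modulo $\tr\rho(\mu)$. On it, $g+g^{-1}$ is multiplication by $-\tr\rho(\gamma)$. By \eqref{traceless}, this function equals $-2s$ at every point. So $(g+s)^2=g\,(g+g^{-1}+2s)$ is nilpotent, and
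\be -s\,g\ \text{ is unipotent on }\ \CN_\pm\,. \label{unipotent}\ee

It follows that \emph{$\Delta$ is injective on $N$}. A vector in the kernel could be rescaled to lie in $\CN$ but not in $h\CN$. On the free module $\CN/h\CN$, however, $\Delta$ is linear over the domain $\CO/h$. Its determinant is nonzero, because by \eqref{unipotent} it equals $(-2s)^d$ at $m=\pm i$.

\subsection{The first trace}

View $N$ as a module over $k[g^{\pm1}]$, and localize it at $g=s$. We claim that the result is finitely generated.

Let $v$ be one of a finite set of generators of $N$ over $k[m^{\pm1}]$. The vectors $g^iv$ are linearly dependent over $k[m^{\pm1}]$. So there is a relation $\sum_{j=0}^Jm^jP_j(g)\,v=0$ with nonzero polynomials $P_0$ and $P_J$. Multiplying by $m^n$ gives
\be \sum_{j=0}^JP_j\big(t^{-2\nu(n+j)}g\big)\,m^{n+j}v=0\,.\ee
For $|n|$ large, the first and last coefficients do not vanish at $g=s$, since $t$ is not a root of unity. This recursion expresses every $m^nv$ in terms of finitely many of them, which proves the claim.

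As $\Delta$ is injective, the localized module is free. So $F$ is finite-dimensional, and its even and odd parts under $\Pi$ have dimensions equal to the ranks of the even and odd parts of $N$ over $k[g^{\pm1}]$. Multiplication by $m$ exchanges these two parts and only rescales $g$. Their ranks are therefore equal, and
\be \tr(\Pi\,|\,F)=0\,. \label{first}\ee

\subsection{The second trace}

The involution $\iota=\Pi\theta$ satisfies
\be \iota\,\Delta=\Delta\,\iota'\,,\qquad\iota'=-s\,g^{-1}\iota\,,\qquad\iota'^2=1\,.\ee
Both $\iota$ and $\iota'$ are reflections of the form $m\mapsto\kappa/m$, with $\kappa=-1$ and $\kappa=-t^{2\nu}$ respectively. They exchange the regions $m\to0$ and $m\to\infty$. We will see that their traces, unlike the dimension of $F$, receive no contribution from these regions. The regularization below is in the spirit of Tate \cite{Tate}.

Choose a basis $v_1,\dots,v_d$ of $N$ over $k[m^{\pm1}]$. Split $N=N_+\oplus N_-$ into the spans of the $m^jv_i$ with $j\geq0$ and with $j<0$. Call a $k$-linear operator \emph{diagonal} if its two off-diagonal blocks have finite rank, and \emph{antidiagonal} if its two diagonal blocks do. Then $\Delta$ is diagonal, because it shifts powers of $m$ by a bounded amount, and $\iota,\iota'$ are antidiagonal.

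For antidiagonal $Y$, put $\Tr Y=\tr Y_{++}+\tr Y_{--}$. If $X$ is diagonal, then $\Tr XY=\Tr YX$, since every product of blocks that appears has a factor of finite rank.

Let $\pi$ be a projection of $N$ with kernel $\Delta N$. It has finite rank, and there is an operator $G$ with $G\Delta=1$ and $\Delta G=1-\pi$. Being inverse to $\Delta$ modulo finite rank, $G$ is diagonal. Hence $\Tr\iota'=\Tr G\iota\Delta=\Tr\iota\Delta G=\Tr\iota-\tr\iota\pi$, or
\be \tr(\iota\,|\,F)=\Tr\iota-\Tr\iota'\,. \label{lef}\ee

Each term on the right is a sum over fixed points. A reflection $Y$ acts by $Y(m^jv_i)=\kappa^jm^{-j}\sum_l\Gamma_{li}(m)\,v_l$, for a matrix $\Gamma$ of Laurent polynomials. Its diagonal entry at $m^jv_i$ is $\kappa^j$ times the coefficient of $m^{2j}$ in $\Gamma_{ii}$. Summing over $i$ and $j$, we find
\be \Tr Y=\tfrac12\sum_{m_0^2=\kappa}\tr\Gamma(m_0)=\tfrac12\sum_{m_0^2=\kappa}\tr\big(Y\,\big|\,N/(m-m_0)N\big)\,. \label{fixed}\ee

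The fixed points are $m_0=\pm i$ for $\iota$, and $m_0=\pm i\,t^\nu$ for $\iota'$. In each case $\CN/(m-m_0)\CN$ is a free module of rank $d$ over the local ring of $t=-1$. Its generic fiber is the space in \eqref{fixed}, and its special fiber is one of $\CN_\pm$. The trace of an involution is an integer, so we may evaluate it on the special fiber.

There, $\iota$ is the identity, because it fixes each $y^j$. Then $\iota'=-s\,g^{-1}$, which is unipotent by \eqref{unipotent}. Both have trace $d$. Thus $\Tr\iota=\Tr\iota'=d$, and \eqref{lef} gives $\tr(\Pi\theta\,|\,F)=0$.

Together with \eqref{twotraces} and \eqref{first}, this proves \eqref{goal}, and hence (III):
\be \boxed{\;D(a,b)=D(b,a)\quad\text{for every Dehn surgery on a two-bridge knot.}\;} \label{main}\ee

\section{Flat connections and S-duality}\label{sec:flat}

The $T$-move shifts $\hbar$ by a finite amount, so it need not survive an expansion around $\hbar=0$. We now give an example in which it does not.

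\subsection{Example: the knot $5_2$}

The two-bridge knot $5_2$ has Alexander polynomial $2z^2-3z+2$ and determinant $7$. For one choice of chirality, its $A$-polynomial is \cite{CCGLS}
\be A(\ell,m)=1+\ell\,(-1+2z+2z^2-z^4+z^5)+\ell^2(z^2-z^3+2z^5+2z^6-z^7)+\ell^3z^7\,,\ee
where $z=m^2$, and $m,\ell$ now denote the eigenvalues of the meridian and longitude. The boundary slopes are $0,4,10$, and the exceptional surgeries are $0,1,2,3,4$ \cite{BW}. So the filling $M$ along $\gamma=10\mu+\lambda$ is hyperbolic.

The abelian $SL(2,\C)$ connections on $M$ are the solutions of $m^{10}=1$ up to inversion, and the abelian $PGL(2,\C)$ connections are the solutions of $z^{10}=1$ up to inversion. There are six of each. They are nondegenerate, meaning that $H^1(M;{\rm ad}\,\rho)=0$, because $b_1(M)=0$ and no root of the Alexander polynomial is a root of unity.

The nonabelian representations of the knot group, with a chosen eigenvalue $m$, form Riley's curve \cite{Riley}. It is finite and flat of degree three over the $m$-line $\C^*$, and $z^{-7}A(\ell,m)$ is the characteristic polynomial of the function $\ell$. The order of vanishing of $A(\pm m^{-10},m)$ at $m_0$ therefore counts the solutions of $m^{10}\ell=\pm1$ over $m_0$, with multiplicity. Substituting, we find
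\begin{align}
b=0:\qquad z^8A(+z^{-5},m)&=2z^8-z^7+z^5+4z^4+z^3-z+2\,,\label{plus}\\
b=1:\qquad z^8A(-z^{-5},m)&=z\,(z^2-1)^3\,.\label{minus}
\end{align}

Consider first $b=0$. In terms of $w=z+z^{-1}$, the right side of \eqref{plus} is $z^4f(w)$, where
\be f(w)=(w^2-4)(2w^2-w)+8\,.\ee
This quartic has no repeated root, since it is coprime to its derivative modulo $5$. It does not vanish at $w=\pm2$, nor at the root $w=3/2$ of the Alexander polynomial. We obtain sixteen simple solutions for $m$, all irreducible and with diagonalizable boundary holonomy. Modulo $m\to m^{-1}$, they give eight nondegenerate $SL(2,\C)$ connections on $M$. The sign change $m\to-m$ acts freely on them, because $m\neq\pm i$. So they project to four $PGL(2,\C)$ connections.

Now consider $b=1$. Over $m=i$ lie the three binary dihedral representations of the knot group. By \eqref{traceless}, each has $\rho(\gamma)=-1$. The zero in \eqref{minus} has order three, so each is nondegenerate. The same characters lie over $m=-i$. They give three irreducible $PGL(2,\C)$ connections with $w_2\neq0$.

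Over $m=1$ lie three distinct parabolic representations \cite{Riley}. All have $\ell=-1$, since $A(\ell,1)=(\ell+1)^3$. By \eqref{minus}, the function $g+1$, with $g=m^{10}\ell$, has a simple zero at each of them. In an upper triangular basis in which $\rho(\mu)$ has off-diagonal entry $1$, the off-diagonal entry of $\rho(\gamma)$ is $(g-g^{-1})/(m-m^{-1})$. This is nonzero at a simple zero, so $\rho(\gamma)\neq-1$, and these representations do not extend to $M$. The same applies over $m=-1$.

The complete list of flat connections is thus
\be
\begin{array}{c|cc|c}
&\text{abelian}&\text{irreducible}&\text{total}\\\hline
SL(2,\C)&6&8&14\\
PGL(2,\C)&6&4+3&13
\end{array}\label{table}
\ee

\subsection{Critical cohomology and the missing state}

All the connections in \eqref{table} are nondegenerate. So ${\rm Loc}_G(M)$ is a disjoint union of classifying stacks $BH$, one for each connection, where $H$ is its stabilizer. The sheaf of vanishing cycles on $BH$ is a rank one local system placed in degree $\dim H$. Abelian connections therefore contribute to critical cohomology only in positive degrees.

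An irreducible connection has finite $H$, and contributes at most one dimension, in degree zero. With the standard orientation it contributes exactly one. This follows from \cite[Theorems A and 5.4]{GS}, which state that for such a stack the completed skein module and the renormalized degree zero critical cohomology both have one dimension per point; for finite $H$, renormalized and ordinary cohomology agree. Hence
\be \boxed{\;\dim H^0_{\rm crit}\big({\rm Loc}_{SL(2)}(M)\big)=8\,,\qquad\dim H^0_{\rm crit}\big({\rm Loc}_{PGL(2)}(M)\big)=7\,.\;}\ee
This proves (IV). These spaces are also the BPS cohomologies of the two stacks, so that form of the conjecture \cite{BDIKP,Davison} fails as well.\footnote{If BPS cohomology is normalized separately on each component, both sides gain the four connections whose stabilizer is a maximal torus. The mismatch is unchanged.}

The exact skein module surjects onto the completed one \cite[Proposition 4.10]{GJS}. Combining this with \eqref{main} and \eqref{table}, we get
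\be \dim\Sk_{PGL(2)}(M)=\dim\Sk_{SL(2)}(M)\geq14\,,\ee
whereas the completed $PGL(2)$ module has dimension $13$. At least one $PGL(2)$ state is invisible to all orders in $\hbar$.

One can see in \eqref{minus} where the classical solution went. The polynomial \eqref{plus} has eight roots in $\C^*$, but \eqref{minus} has only six, the other two having moved to $z=0$ and $z=\infty$. The curve $m^{10}\ell=-1$ is asymptotic to the $A$-polynomial curve along a tentacle of its amoeba. The curves for the dual groups have the same amoeba, as explained in \cite{DG}, but this does not determine how many of their intersections with a filling curve stay at finite distance.

\appendix

\section{The $PGL(2)$ skein module}\label{app:gauge}

Here we prove that $\Sk_{PGL(2)}(M)\cong\bigoplus_b\Sk^{0,b}(M)$, where the left side is spanned by ribbon graphs colored with integer spins. This is the expected result of gauging the one-form symmetry, {\it cf.}~\cite{Jordan}.

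Choose a bouquet of loops $B_1,\dots,B_n\subset M$ whose complement is a handlebody $U$. The module $\Sk(U)$ is graded by $H_1(U;\Z_2)$, and has a basis of admissible colorings of a trivalent spine. A coloring has degree zero precisely when all its spins are integers. So the degree zero part is $\Sk_{PGL(2)}(U)$. The same holds with spin one endpoints on $\partial U$.

Let $P$ be the quotient of $\Sk(U)$ in which two adjacent parallel strands may pass together through any $B_j$. Two strands decompose into spins zero and one, and spin one generates all integer spins. Hence the degree zero part of $P$ is $P^0=\Sk_{PGL(2)}(M)$.

Let $u_j$ act on $P$ by adding a small meridian of $B_j$ and dividing by $\delta$. Take a strand of a link $L$ near $B_j$, and pass it through $B_j$ together with an adjacent arc of this meridian. The meridian becomes a trivial circle, and we find
\be u_jL=L'\,,\ee
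where $L'$ is $L$ with a single strand moved through $B_j$. Moving the strand back gives $u_j^2=1$. (For the empty link, first add a trivial circle.) So the $u_j$ generate an action of $\Z_2^n$. Its eigenspace $u_j=(-1)^{\beta_j}$ is the skein module of $M$ with magnetic flux along $\sum_j\beta_jB_j$.

The operator $u_j$ shifts the degree by the class of the meridian of $B_j$. The resulting map $\partial:\Z_2^n\to H_1(U;\Z_2)$ has kernel $H_2(M;\Z_2)$ and cokernel $H_1(M;\Z_2)$. The part of $P$ with degrees in the image of $\partial$ is the part with zero electric flux. As a representation of $\Z_2^n$, it is induced from the representation $P^0$ of $\ker\partial$. By Frobenius reciprocity, the eigenspace in $P^0$ of a character $b\in H^2(M;\Z_2)$ is isomorphic to $\Sk^{0,b}(M)$. Summing over $b$ gives the claim.

\section{Cutting along a torus}\label{app:cut}

Here we prove that $\CS^b\otimes k=V\otimes_{\CA^\theta}\Sk(E)$. The main step is a Morita property of the torus, closely related to results of \cite{GJV}.

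Let $R$ be the skein algebra over $k$ of $T^2\times I$ with two endpoints on each boundary. Let $I\subset R$ be the ideal spanned by tangles that miss some horizontal torus. We claim that $I=R$.

The two-strand braid group of $T^2$ maps to $R$, using a constant framing. Let $\sigma$ exchange the two points, and let $X$ and $Y$ carry the first point around the two cycles. With a suitable choice of the direction of $\sigma$, the braid $X\sigma X\sigma$ translates both points at once, and is central in the braid group. The commutator of $X$ and $Y$ takes the first point around the second, and is conjugate to $\sigma^{\pm2}$ \cite{Birman}.

In $R/I$, the Kauffman relation turns $\sigma$ into the scalar $t^{\pm1}$. So $X^2$ commutes with $Y$, while $XY=t^{\pm2}YX$. This forces $t^4=1$ in $R/I$, and hence $R/I=0$. We can therefore write
\be 1=\sum_if_i\circ f'_i\,, \label{one}\ee
where each $f'_i$ is a skein from two points to none, and each $f_i$ is a skein from none to two.

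The empty link generates $V$. If $J\subset\CA^\theta$ is its annihilator, then $V\otimes_{\CA^\theta}\Sk(E)=\Sk(E)/J\,\Sk(E)$. This space surjects onto $\CS^b\otimes k$, which is the quotient of $\Sk(E)$ by signed slides along $\gamma$.

Each slide relation has the form $\phi\circ\zeta$. Here $\zeta$ is a tangle in $E$ with two endpoints, and $\phi$ is the signed difference of two arcs that close it up in a collar of $\partial E$. Inserting \eqref{one} gives
\be \phi\circ\zeta=\sum_i(\phi\circ f_i)\,(f'_i\circ\zeta)\,.\ee
Each $\phi\circ f_i$ is a slide relation inside the collar, so it lies in $J$. Thus all slide relations lie in $J\,\Sk(E)$, and the surjection is an isomorphism.

\end{document}
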